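\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{A Short Proof of the Poisson Bracket Bound on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buhovsky, Logunov and Tanny proved that two partitions of unity on a closed symplectic surface, whose members are supported in small discs, have large Poisson brackets. We give a short, self-contained proof of their theorem, based on ordering level curves by the area they enclose. The argument doubles their constant, and also yields their bound for essential sets.
\end{abstract}

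\section{Introduction and results.}

Let $\cU=\{U_i\}_{i\in I}$ be a finite open cover of a closed connected symplectic manifold $(M,\omega)$. When the sets $U_i$ are displaceable\footnote{A set $Z$ is {\it displaceable} if some Hamiltonian diffeomorphism moves $\overline Z$ off itself. Its {\it displacement energy} $e(Z)$ is the infimum of the Hofer norms of such diffeomorphisms. We write $e(\cU):=\max_i e(U_i)$. These notions are needed only for Corollary~\ref{cor:pb}.}, the members of a subordinate partition of unity $\{f_i\}$ cannot all Poisson commute \cite{EP,EPZ}. To quantify this, L.~Polterovich \cite{P1} defined
\[
pb(\cU):=\inf_{\{f_i\}}\ \max_{\xi,\eta\in[-1,1]^I}\ \max_M\Big|\Big\{\sum_i \xi_if_i,\sum_j \eta_jf_j\Big\}\Big|,
\]
and asked in \cite{P2} whether $pb(\cU)\geq c/e(\cU)$ for some $c=c(M,\omega)>0$. Spectral invariants give bounds which deteriorate as the overlaps in the cover become more numerous \cite{P2,Sey,Ish}. For surfaces, L.~Buhovsky, A.~Logunov and S.~Tanny \cite{BLT} answered the question affirmatively, by means of an $L^1$ estimate for the brackets. The purpose of this note is to give a simpler proof of that estimate.

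\subsection{Lower bounds on surfaces.}

From now on $M$ is a closed connected surface with an area form $\omega$, so that the Poisson bracket is given by $df\wedge dg=\{f,g\}\,\omega$. All functions on $M$ are smooth and all index sets are finite. An {\it open disc} is an open subset of $M$ homeomorphic to $\R^2$. The following is \cite[Theorem~1.5]{BLT}, where it appears with the smaller right-hand side $\area(M)/(2A)$.

\begin{thm}\label{thm:main}
Let $0<A<\area(M)/2$, and let $\{f_i\}_{i\in I}$, $\{g_j\}_{j\in J}$ be partitions of unity on $M$, each member of which is supported in a topological disc of area at most $A$. Then
\[
\sum_{i\in I}\sum_{j\in J}\int_M|\{f_i,g_j\}|\,\omega\ \geq\ \frac{\area(M)}{A}.
\]
\end{thm}

We obtain it by integrating the next inequality over $x\in M$.

\begin{thm}\label{thm:local}
Let $\{U_i\}_{i\in I}$, $\{V_j\}_{j\in J}$ be open discs with $U_i\cup V_j\neq M$ for all $i,j$. Let $f_i\geq0$ vanish outside $U_i$, let $g_j\geq 0$ vanish outside $V_j$, and suppose that $\sum_if_i\geq1$ and $\sum_jg_j\geq1$. Then for every $x\in M$,
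\begin{equation}\label{eq:local}
\sum_{(i,j):\ x\in U_i\cup V_j}\ \int_M|\{f_i,g_j\}|\,\omega\ \geq\ 2.
\end{equation}
\end{thm}

The second main result of Buhovsky, Logunov and Tanny \cite[Theorem~1.7]{BLT} follows as well. It concerns {\it essential} sets of a cover, namely those having a point which belongs to no other set of the cover.

\begin{cor}\label{cor:ess}
Let $\{f_i\}_{i\in I}$ be a partition of unity subordinate to a cover by open discs $U_i$, no two of which cover $M$ (for instance, discs of area less than $\area(M)/2$). Then for every $x\in M$,
\begin{equation}\label{eq:star}
\sum_{i:\ x\in U_i}\ \sum_{j\in I}\int_M|\{f_i,f_j\}|\,\omega\ \geq\ 1.
\end{equation}
In particular, the integral of $\sum_{i,j}|\{f_i,f_j\}|$ is at least the number of essential sets, and its maximum is at least $1/\area(U_\ell)$ for each essential $U_\ell$.
\end{cor}

Finally, we recover the answer to Polterovich's question \cite[Theorem~1.5$'$ and Corollary~1.9]{BLT}, with an explicit constant.

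\begin{cor}\label{cor:pb}
Let $\{f_i\}$, $\{g_j\}$ be partitions of unity subordinate to open covers $\cU$, $\cV$ of $M$ by displaceable sets. Then
\[
\sum_{i,j}\int_M|\{f_i,g_j\}|\,\omega\geq\frac{\area(M)}{\max(e(\cU),e(\cV))}
\qquad\text{and}\qquad
pb(\cU)\geq\frac1{2e(\cU)}.
\]
\end{cor}

\subsection{Relation to earlier proofs.}

The proof in \cite{BLT} samples the functions at levels spaced about $1/L$ apart and puts the resulting covers in generic position. It associates a graph on $M$ to each ordering of a cover and counts intersections of two such graphs. It then averages over the orderings and over the levels, and lets $L\to\infty$. By the same scheme, K.~Shi and G.~Lu \cite{SL} showed for partitions of unity that the sum in (\ref{eq:local}), extended to {\it all} pairs $(i,j)$, is at least $2$. The hypothesis $U_i\cup V_j\neq M$ is taken from their work.

J.~Payette \cite{Pay} found another approach, for a single partition of unity. Inequality (\ref{eq:star}) is his {\it star inequality}, and the idea of proving a bound attached to a point and then integrating over the point is his. By passing to covering spaces, he proved (\ref{eq:star}), and with it the bound $\area(M)/A$, in positive genus. On the sphere his method needs further assumptions on the cover. He asked in \cite[Section~1.7]{Pay} whether (\ref{eq:star}) holds there as soon as no two discs cover the sphere. Corollary~\ref{cor:ess} shows that it does (its proof allows $\sum_if_i\geq1$, as in his question).

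We keep three ideas of \cite{BLT}. Brackets are estimated by counting intersections of level curves. Step~2 below adapts the argument used there for essential sets. The symmetric treatment of the two families has a counterpart in the maximal faces of \cite[Lemma~3.4]{BLT}. The new ingredients are the cut-off by enclosed area and the inclusion--exclusion in Steps~1 and~3. They replace the discretization, generic position, graphs and permutations of \cite{BLT}, as well as the covering spaces of \cite{Pay}. Beyond basic integration theory, Theorems~\ref{thm:main} and~\ref{thm:local} rely only on the theorems of Sard and Jordan--Schoenflies.

\section{Level curves and Poisson bracket.}

We need two elementary facts. The first is a case of the classical area formula.

\begin{lemma}\label{lem:area}
For $f,g:M\to\R$, the function $N(s,t):=\#\big(f^{-1}(s)\cap g^{-1}(t)\big)$ is Lebesgue measurable, and $\int_M|\{f,g\}|\,\omega=\int_{\R^2}N(s,t)\,ds\,dt$.
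\end{lemma}

\begin{proof}
Split the set where $df\wedge dg\neq0$ into countably many disjoint Borel sets $B_k$, each lying in an open set on which $\Phi:=(f,g)$ is a diffeomorphism onto its image. By a change of variables, $\int_M|df\wedge dg|=\int_{\R^2}\sum_k\mathbf 1_{\Phi(B_k)}$. The last integrand equals $N$ at every regular value of $\Phi$, hence almost everywhere by Sard's theorem.
\end{proof}

Let $f$ vanish outside an open disc $U$, and let $s>0$ be a regular value of $f$. Then $f^{-1}(s)$ consists of finitely many disjoint smooth circles in $U\cong\R^2$. By the Jordan--Schoenflies theorem each of them bounds a unique closed disc in $U$, which we call an {\it $s$-disc of $f$}. Any two $s$-discs are nested or disjoint.

\begin{lemma}\label{lem:disc}
In this setting, let $K\subset M$ be a point or a closed disc with $K\cup U\neq M$. If $f>s$ on the topological boundary $\partial K$, then $K$ lies in the interior of an $s$-disc of $f$.
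\end{lemma}

\begin{proof}
The maximal $s$-discs are pairwise disjoint. The complement $W\subset M$ of their union is therefore connected, since a path can be diverted around each of them. Pick $p\notin K\cup U$. Then $p\in W$ and $f(p)=0$. As $f\neq s$ on $W$, it follows that $f\leq s$ on $\overline W$. The connected set $\overline W$ thus misses $\partial K$ and contains $p\notin K$, so it misses $K$. Hence $K$ is covered by the interiors of the maximal $s$-discs and, being connected, lies in one of them.
\end{proof}

\section{Proof of the main bounds.}

The idea is as follows. Take an $s$-disc $D$ of some $f_i$ around $x$. Each point of $\partial D$ lies above a set of levels of the $g_j$'s of total length at least $1$, and almost every such level either meets $\partial D$ twice or surrounds $D$. The same holds with the two families exchanged. The second alternative gives no intersections. However, two discs cannot surround each other, so when the two counts are added, each pair of discs is lost at most once.

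\begin{proof}[Proof of Theorem~\ref{thm:local}]
Consider the sets of levels
\begin{align*}
X&:=\{(i,s):\ i\in I,\ s>0\text{ is a regular value of }f_i\},\\
Y&:=\{(j,t):\ j\in J,\ t>0\text{ is a regular value of }g_j\}.
\end{align*}
By Sard's theorem they have full measure in $I\times(0,\infty)$ and $J\times(0,\infty)$. We write $|\cdot|$ for Lebesgue measure on these finite unions of half-lines, and on their product. Let $C\subset X\times Y$ consist of the pairs $((i,s),(j,t))$ for which $x\in U_i\cup V_j$ and $f_i^{-1}(s)$ meets $g_j^{-1}(t)$ in at least two points. By Lemma~\ref{lem:area}, $C$ is measurable and the left-hand side of (\ref{eq:local}) is at least $2|C|$. We shall show that $|C|\geq1$.

For $(i,s)\in X$, let $a(i,s)$ be the largest area of an $s$-disc of $f_i$ containing $x$, and put $a(i,s):=0$ if there is no such disc. Define $b$ on $Y$ in the same way, using the $g_j$'s. The sets $\{a>0\}$ and $\{b>0\}$ have finite measure, because the functions $f_i,g_j$ are bounded.

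\medskip
\noindent\underline{Step 1:} {\it Choosing the outermost levels.}
Lemma~\ref{lem:disc} with $K=\{x\}$ shows that $a(i,s)>0$ for $s<f_i(x)$. Hence $|\{a>0\}|\geq\sum_if_i(x)\geq1$. The same lemma, with $K$ an $s$-disc of $f_i$, shows that $a(i,s')>a(i,s)$ whenever $s'<s$ and $a(i,s)>0$. Thus $a(i,\cdot)$ is non-increasing and takes each positive value at most once. In particular $a$ is measurable, and likewise so is $b$. It also follows that $r\mapsto|\{a>r\}|$ is continuous on $[0,\infty)$. This function vanishes at $r=\area(M)$, so we can fix $r\geq0$ at which it equals $1$. Put
\[
S:=\{a>r\}\subset X,\qquad T:=\{b>r\}\subset Y,
\]
so that $|S|=1$ and $|T|<\infty$.

\medskip
\noindent\underline{Step 2:} {\it Crossing or surrounding.}
Define
\begin{align*}
P&:=\{(\sigma,\tau)\in S\times Y:\ (\sigma,\tau)\in C\ \text{ or }\ b(\tau)>a(\sigma)\},\\
Q&:=\{(\sigma,\tau)\in X\times T:\ (\sigma,\tau)\in C\ \text{ or }\ a(\sigma)>b(\tau)\}.
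\end{align*}
Fix $\sigma=(i,s)\in S$, an $s$-disc $D\subset U_i$ of $f_i$ which contains $x$ and has area $a(\sigma)$, and a point $y\in\partial D$. Let $\tau=(j,t)\in Y$ satisfy $t<g_j(y)$.
\begin{itemize}
\item If $t>\min_{\partial D}g_j$, then $g_j$ takes the value $t$ at least twice on the circle $\partial D\subset f_i^{-1}(s)$. Since $x\in U_i$, we get $(\sigma,\tau)\in C$.
\item If $t<\min_{\partial D}g_j$, then Lemma~\ref{lem:disc} applies, because $D\cup V_j\subset U_i\cup V_j\neq M$. It places $D$ in the interior of a $t$-disc of $g_j$, so $b(\tau)>a(\sigma)$.
\end{itemize}
This accounts for all such $\tau$, except at most one for each $j$. The fiber of $P$ over $\sigma$ therefore contains a set of measure $\sum_jg_j(y)\geq1$. By Fubini's theorem $|P|\geq|S|$. Exchanging the two families gives $|Q|\geq|T|$.

\medskip
\noindent\underline{Step 3:} {\it Inclusion--exclusion.}
If $\sigma\in S$ and $b(\tau)>a(\sigma)$, then $\tau\in T$. Similarly, if $\tau\in T$ and $a(\sigma)>b(\tau)$, then $\sigma\in S$. Moreover, these two strict inequalities cannot hold together. Consequently,
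\[
P\cup Q\subset C\cup(S\times T),\qquad P\cap Q\subset C\cap(S\times T).
\]
Taking measures and adding, we obtain
\[
|S|+|T|\ \leq\ |P|+|Q|\ \leq\ |C|+|S|\,|T|.
\]
Since $|S|=1$ and $|T|<\infty$, this says that $|C|\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $f_i$ vanishes outside an open disc $U_i$ of area at most $A$ (if the given disc is closed, take its interior), and each $g_j$ vanishes outside such a disc $V_j$. As $\area(U_i\cup V_j)\leq2A<\area(M)$, Theorem~\ref{thm:local} applies. Integrating (\ref{eq:local}) over $x\in M$ gives
\begin{align*}
2\area(M)&\leq\sum_{i,j}\area(U_i\cup V_j)\int_M|\{f_i,g_j\}|\,\omega\\
&\leq 2A\sum_{i,j}\int_M|\{f_i,g_j\}|\,\omega.\qedhere
\end{align*}
\end{proof}

\section{Essential sets and displaceable covers.}

\begin{proof}[Proof of Corollary~\ref{cor:ess}]
Apply Theorem~\ref{thm:local} with both families equal to $\{f_i\}$. The summand in (\ref{eq:local}) is then symmetric in $i$ and $j$, so the left-hand side of (\ref{eq:local}) is at most twice that of (\ref{eq:star}). This proves (\ref{eq:star}). If $U_\ell$ is essential, choose $x$ which lies only in $U_\ell$, to get
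\[
\int_{U_\ell}\sum_j|\{f_\ell,f_j\}|\,\omega\geq1.
\]
Summing over the essential sets gives the bound on the integral. The bound on the maximum holds because the integrand has mean at least $1/\area(U_\ell)$ on $U_\ell$.
\end{proof}

To pass from area to displacement energy we use, as in \cite[Remark~1.2]{BLT}, a standard fact which is proved in the first appendix of \cite{Pay}: {\it for every $\epsilon>0$, a connected displaceable set $Z\subset M$ lies in an open disc of area less than $\min(e(Z)+\epsilon,\area(M)/2)$.}

\begin{proof}[Proof of Corollary~\ref{cor:pb}]
The support of $f_i$ meets finitely many components of $U_i$. Split $f_i$ into the corresponding pieces, and do the same for each $g_j$. The pieces of one function have disjoint supports, so the sum $\sum_{i,j}|\{f_i,g_j\}|$ is unchanged. By the fact above, Theorem~\ref{thm:main} applies to the new partitions with some $A<\max(e(\cU),e(\cV))+\epsilon$. Letting $\epsilon\to0$ proves the first inequality.

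In particular, $\sum_{i,j}|\{f_i,f_j\}|\geq1/e(\cU)$ at some point of $M$. The second inequality follows from Lemma~\ref{lem:linear} below, applied to the gradients of the $f_i$ at that point, in coordinates in which $\omega$ is the standard area form there.
\end{proof}

\appendix
\section{Bounding a sum of determinants.}

The following is the two-dimensional form of \cite[Lemma~1.3]{BLT}, and is used only for the bound on $pb(\cU)$. We include a proof by the usual maximal determinant (Auerbach basis) argument.

\begin{lemma}\label{lem:linear}
Let $v_1,\dots,v_n\in\R^2$, let $Z:=\{\sum_i\xi_iv_i:\xi\in[-1,1]^n\}$, and put $m:=\max_{u,w\in Z}|\det(u,w)|$. Then $\sum_{i,j}|\det(v_i,v_j)|\leq2m$.
\end{lemma}

\begin{proof}
We may assume that $m>0$. Take $u,w\in Z$ with $\det(u,w)=m$ and write $v_i=\alpha_iu+\beta_iw$. Then
\[
m\sum_i|\alpha_i|=\det\Big(\sum_i\operatorname{sign}(\alpha_i)\,v_i,\ w\Big)\leq m,
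\]
so $\sum_i|\alpha_i|\leq1$. Similarly $\sum_i|\beta_i|\leq1$. Therefore
\[
\sum_{i,j}|\det(v_i,v_j)|=m\sum_{i,j}|\alpha_i\beta_j-\alpha_j\beta_i|\leq2m.\qedhere
\]
\end{proof}

\end{document}
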